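\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Kb}{\overline{\mathbb{K}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mf}{\mathfrak}
\newcommand{\Lim}{\operatorname{lim}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\locdeg}{loc.deg}
\DeclareMathOperator{\primdeg}{prim.deg}
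\DeclareMathOperator{\ratdeg}{rat.deg}
\DeclareMathOperator{\kdim}{K.dim}

\title{The strong Dixmier--Moeglin equivalence for algebras\\ with finitely many invariant prime ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bell, Launois and Nolan introduced three degrees measuring how far a prime ideal is from being primitive, rational and locally closed. They proved that the degrees agree in quantum Schubert cells, a property which they called the strong Dixmier--Moeglin equivalence.

Let $R$ be any noetherian algebra on which a torus acts rationally with finitely many invariant prime ideals. We prove that the strong equivalence holds for $R$ whenever the ordinary one does, and in particular whenever $R$ satisfies the Nullstellensatz. Over a perfect field, the torus can be replaced by any linear algebraic group; over an imperfect field, it cannot.

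It follows that the strong equivalence holds for all Cauchon--Goodearl--Letzter extensions, for quantum Grassmannians, and for quantised coordinate rings of semisimple groups, at non roots of unity. The proof attaches a discrete valuation to each pair of adjacent prime ideals of a noetherian algebra.
\end{abstract}

\section{Introduction}

In what follows, $\K$ is an infinite field of any characteristic. Algebras are associative $\K$-algebras with identity, ideals are two-sided, and unadorned tensor products and transcendence degrees are taken over $\K$.

The simple modules of a noetherian algebra $R$ can rarely be classified. Their annihilators, the primitive ideals, can often be located in $\Spec R$ by means of two conditions on a prime ideal $P$ which make no mention of modules:
\begin{itemize}
\item $P$ is \emph{locally closed} if it differs from the intersection of the primes which properly contain it;
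\item $P$ is \emph{rational} if the centre $\C(P)$ of $\Frac R/P$ is algebraic over $\K$.
\end{itemize}
When the locally closed, primitive and rational primes are the same, $R$ satisfies the \emph{Dixmier--Moeglin equivalence}. Recall that $R$ satisfies the \emph{Nullstellensatz} if it is a Jacobson ring and the endomorphism ring of each simple module is algebraic over $\K$. In that case, by \cite[Lemma II.7.15]{BG},
\begin{equation}\label{easy}
\text{locally closed}\implies\text{primitive}\implies\text{rational}.
\end{equation}
The standard way of closing this circle is a theorem of Goodearl and Letzter \cite{GL}, \cite[Theorem II.8.4]{BG}: it suffices that some torus act rationally on $R$ with finitely many invariant primes. Over an algebraically closed field, any affine algebraic group will do \cite[Proposition 14]{L09}.

Bell, Launois and Nolan \cite{BLN} turned the three conditions into numbers:
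\begin{align*}
\primdeg P&=\inf\{\height Q/P \mid Q\supseteq P \text{ is primitive}\},\\
\ratdeg P&=\trdeg \C(P),\\
\locdeg P&=\inf\Big\{d\geq 0\ \Big|\ P\neq\bigcap\{Q\in\Spec R\mid Q\supseteq P,\ \height Q/P>d\}\Big\}.
\end{align*}
Each vanishes exactly when $P$ has the corresponding property. The \emph{strong Dixmier--Moeglin equivalence} is the assertion that the three numbers agree for every $P$. It fails for $U(\mf{sl}_2(\mathbb C))$, although the ordinary equivalence holds there \cite[Section 1]{BLN}.

The main theorem of \cite{BLN} establishes the strong equivalence for the quantum Schubert cells $U_q[w]$. Nolan \cite[\S3.8]{Nolan} treated quantum matrices and the quantum general and special linear groups. Razafimandimby \cite{Raz} has recently treated $\mathcal O_q(\mathsf G)$ for $\mathsf G$ simply connected semisimple and $q$ transcendental. The proofs in \cite{BLN,Raz} use catenarity, together with the inequality
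\begin{equation}\label{strata}
\kdim\Spec_JR+\height J\leq\kdim\Spec_{J'}R+\height J'
\end{equation}
for torus-invariant primes $J\subseteq J'$, which they check by Weyl group combinatorics. For a general uniparameter Cauchon--Goodearl--Letzter (CGL) extension, \cite[Section 7]{BLN} gives $\locdeg=\ratdeg$, and gives the strong equivalence conditionally on catenarity and \eqref{strata}. Catenarity was later proved by Goodearl and Launois \cite{GLa}. The case of quantum Grassmannians is left open in \cite{BLN}.

Our aim is to show that the hypotheses of the Goodearl--Letzter theorem already imply the strong equivalence.

\begin{maintheorem}
Let a connected linear algebraic group $G$ act rationally on a noetherian $\K$-algebra $R$, with finitely many invariant prime ideals. Assume that $G$ is a torus $(\K^\times)^n$ or that $\K$ is perfect. Then $R$ satisfies the strong Dixmier--Moeglin equivalence if and only if it satisfies the Dixmier--Moeglin equivalence. Both hold if $R$ satisfies the Nullstellensatz.
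\end{maintheorem}

We do not assume that $R$ is affine, catenary or of finite Gelfand--Kirillov dimension, that its primes are completely prime, or that it has any normal elements. The heart of the proof is the inequality
\begin{equation}\label{key}
\ratdeg P\leq\ratdeg Q+\height Q/P\qquad\text{for all primes }P\subseteq Q.
\end{equation}
It suffices to treat $\height Q/P=1$. We show, with no group present, that $Q$ is then reached from $P$ along a discrete valuation of $\C(P)$. The group action turns this valuation into a formal curve in $G$, and we replace the formal curve by an algebraic one with the same limit.

Section \ref{sec:points} sets up a language of points and limits. Section \ref{sec:val} constructs the valuation, by noncommutative versions of Chevalley's extension theorem and of the Krull--Akizuki theorem. Section \ref{sec:strata} draws some consequences from the orbit theorem of Moeglin--Rentschler, Vonessen and Lorenz. We prove \eqref{key} in Section \ref{sec:ineq} and the Main Theorem in Section \ref{sec:main}, and we apply it to quantum algebras in Section \ref{sec:quantum}. Section \ref{sec:examples} shows that the hypotheses are needed, and gives a negative answer to the question in \cite[Section 2.1]{BLN} of whether $\ratdeg P\leq\primdeg P$ holds in general.

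\section{General results on points and limits}\label{sec:points}

Until the end of Section \ref{sec:main}, $R$ is a noetherian algebra. For a commutative algebra $B$, put $R_B=R\otimes B$. If $F\subseteq F'$ are field extensions of $\K$ and $x$ is an $F$-subspace of $R_F$, put $x_{F'}=x\otimes_FF'\subseteq R_{F'}$.

\subsection{Points}

The ring $R_F$ need not be noetherian, so we use the extended centroid of a prime ring. For a prime noetherian ring, this is the centre of the Goldie quotient ring. The next lemma goes back to Martindale and is the combination of \cite[Propositions 5 and 6]{L09}.

\begin{lemma}\label{fibre}
Let $P\in\Spec R$, $D=\Frac R/P$ and $C=\C(P)$, and let $F$ be a field extension of $\K$. The map
\[
\mf p\longmapsto x=\ker\big(R_F\to D\otimes_C((C\otimes F)/\mf p)\big)
\]
is an isomorphism of posets from $\Spec (C\otimes F)$ onto $\{x\in\Spec R_F\mid x\cap R=P\}$. The extended centroid of $R_F/x$ is naturally isomorphic to $\Frac((C\otimes F)/\mf p)$.
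\end{lemma}

\begin{definition}
An \emph{$F$-point} of $R$ is a prime ideal $x$ of $R_F$ such that $R_F/x$ has extended centroid $F$. Its \emph{support} is the prime ideal $x\cap R$.
\end{definition}

By Lemma \ref{fibre}, the $F$-points with support $P$ are the kernels of the maps $R_F\to D\otimes_CF$ given by the $\K$-embeddings $C\to F$. Thus if $x$ is an $F$-point, then $x_{F'}$ is an $F'$-point with the same support, and
\begin{equation}\label{support}
\ratdeg (x\cap R)\leq\trdeg F.
\end{equation}
The identity map of $C$ gives a $C$-point $x_P=\ker(R_C\to D)$.

\subsection{Group actions}

By a \emph{linear algebraic group} we mean a Zariski-closed subgroup $G$ of some $GL_n(\K)$, and we take $G$ to be connected. Let $\K[G]$ be its Hopf algebra of regular functions. For a commutative algebra $B$, let $G(B)$ be the group of algebra maps $\K[G]\to B$, so that $G=G(\K)$. A \emph{rational action} on $R$ is one given by a comodule algebra structure $R\to R\otimes\K[G]$. Then $G(B)$ acts on $R_B$ by $B$-algebra automorphisms, naturally in $B$. In particular, $G(F)$ permutes the $F$-points.

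Expansion in a $\K$-basis of $F$ shows that the zeros in $G$ of a nonzero element of $F[G]=\K[G]\otimes F$ form a proper closed subset. Hence $F[G]$ is a domain and $G$ is dense in $G(F)$. For $x\subseteq R_F$, write $(x:G)=\bigcap_{g\in G}gx$.

\begin{lemma}\label{closed}
Let $x$ be an $F$-subspace of $R_F$.
\begin{enumerate}[(i)]
\item For each $r\in R_F$ there are $f_1,\dots,f_k\in F[G]$ such that, for all fields $F'\supseteq F$ and all $g\in G(F')$, we have $r\in gx_{F'}$ if and only if $f_1(g)=\dots=f_k(g)=0$.
\item $(x:G)=(x:G(F))$.
\item If $x$ is a prime ideal, then so is $(x:G)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take the coordinates of $g^{-1}r$ with respect to a basis of $R_F/x$. Part (ii) follows by density. If $I,I'$ are ideals with $II'\subseteq(x:G)$, then $G$ is the union of the closed sets $\{g\mid I\subseteq gx\}$ and $\{g\mid I'\subseteq gx\}$. As $G$ is irreducible, (iii) follows.
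\end{proof}

\subsection{Limits}

Let $F$ and $\Omega$ be field extensions of $\K$. A \emph{place} from $F$ to $\Omega$ is a pair $(O,\varphi)$, where $O\supseteq \K$ is a valuation ring of $F$ and $\varphi\colon O\to\Omega$ is an algebra map whose kernel is the maximal ideal. We also write $\varphi$ for the induced maps $R_O\to R_\Omega$ and $G(O)\to G(\Omega)$. The \emph{limit} of an $F$-subspace $x$ of $R_F$ is
\[
\Lim_\varphi x=\Omega\cdot\varphi(x\cap R_O)\subseteq R_\Omega .
\]

\begin{lemma}\label{limits}
With this notation:
\begin{enumerate}[(i)]
\item $x\cap R\subseteq\Lim_\varphi x$;
\item $\Lim_\varphi(hx)=\varphi(h)\Lim_\varphi x$ for all $h\in G(O)$;
\item if $(O',\varphi')$ is a place from $F'\supseteq F$ to $\Omega$ extending $(O,\varphi)$, then $\Lim_{\varphi'}x_{F'}=\Lim_\varphi x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first two parts are immediate. For (iii), put $x^0=x\cap R_O$. The $O$-module $R_O/x^0$ is torsion-free, hence flat. So $R_{O'}/O'x^0$ is flat, hence torsion-free, over $O'$. Since $x^0$ spans $x_{F'}$ over $F'$, this forces $x_{F'}\cap R_{O'}=O'x^0$. Now apply $\varphi'$.
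\end{proof}

\section{The valuation attached to an inclusion of prime ideals}\label{sec:val}

No group action is needed in this section. Fix primes $P\subseteq Q$ of $R$. Let $\Omega$ be an algebraic closure of $\C(Q)$, and let $y=(x_Q)_\Omega$. We shall prove the following.

\begin{theorem}\label{valuation}
There is a place $(V,\varphi)$ from $\C(P)$ to $\Omega$ such that $\Lim_\varphi x_P\subseteq y$. If $\height Q/P=1$, then $V$ is a field or a discrete valuation ring.
\end{theorem}

Replacing $R$ by $R/P$, we assume that $P=0$. Put $D=\Frac R$, $C=\C(0)$ and $\Lambda=R_\Omega/y$. Thus $\Lambda$ is a prime $\Omega$-algebra with extended centroid $\Omega$. It is spanned by the image of the natural map $R\to\Lambda$, whose kernel is $Q$.

For a subalgebra $B$ of $C$, let $RB$ be the subring of $D$ generated by $R$ and $B$. Call $(B,\psi)$ \emph{admissible} if $\psi\colon RB\to\Lambda$ is an algebra map which extends the natural map on $R$ and satisfies $\psi(B)\subseteq\Omega$.

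\subsection{Existence}

The proof of the first lemma uses Martindale's elimination argument, and his theorem \cite[Theorem 1]{Mar} in the following form: if $a,b\in\Lambda$, $a\neq0$, and $arb=bra$ for all $r\in\Lambda$, then $b\in\Omega a$.

\begin{lemma}\label{relations}
Let $(B,\psi)$ be admissible and let $c_1,\dots,c_n\in C^\times$, with $n\geq1$. There are $\lambda_1,\dots,\lambda_n\in\Omega$, not all zero, such that for all $a_1,\dots,a_n\in RB$,
\[
\sum_i a_ic_i=0\implies\sum_i\lambda_i\psi(a_i)=0.
\]
\end{lemma}
\begin{proof}
Let $N$ be the $RB$-bimodule of all $(a_i)\in(RB)^n$ with $\sum a_ic_i=0$. If $\psi(u_1)=0$ for every $u\in N$, take $(1,0,\dots,0)$. This covers the case $n=1$.

Otherwise, fix $u\in N$ with $\psi(u_1)\neq0$. By induction, choose $\lambda_2,\dots,\lambda_n$ for $c_2,\dots,c_n$, and put $L(v)=\sum_{i\geq2}\lambda_i\psi(v_i)$. For $v\in N$ and $r\in R$, the element $u_1rv-urv_1$ of $N$ has first entry zero, so $L$ kills it. By linearity,
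\[
\psi(u_1)\,r\,L(v)=L(u)\,r\,\psi(v_1)\qquad(r\in\Lambda,\ v\in N).
\]
Taking $v=u$, Martindale's theorem gives $L(u)=\mu\psi(u_1)$ with $\mu\in\Omega$. Therefore
\[
\psi(u_1)\Lambda\big(L(v)-\mu\psi(v_1)\big)=0\qquad(v\in N).
\]
Since $\Lambda$ is prime, we may take $\lambda_1=-\mu$.
\end{proof}

\begin{lemma}\label{chevalley}
If $(B,\psi)$ is admissible and $z\in C^\times$, then $\psi$ extends to give an admissible pair for $B[z]$ or for $B[z^{-1}]$.
\end{lemma}
\begin{proof}
Let $U_n\subseteq\Omega[X_0,X_1]$ be the span of the forms
\[
\sum_{i=0}^n\epsilon(\psi(a_i))X_0^{n-i}X_1^i,
\]
where $\epsilon$ runs over the $\Omega$-linear functionals on $\Lambda$, and $a_0,\dots,a_n\in RB$ satisfy $\sum a_iz^i=0$. Then $\bigoplus_nU_n$ is a homogeneous ideal. By Lemma \ref{relations}, no $U_n$ contains all forms of degree $n$. Hence the ideal has a zero $(\alpha:\beta)\in\mathbb P^1(\Omega)$. This means that
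\[
\sum_{i=0}^na_iz^i=0\implies\sum_{i=0}^n\alpha^{n-i}\beta^i\psi(a_i)=0.
\]
So $z\mapsto\beta/\alpha$ defines an extension of $\psi$ if $\alpha\neq0$, and $z^{-1}\mapsto\alpha/\beta$ defines one if $\beta\neq0$.
\end{proof}

There is an admissible pair with $B=\K$, so Zorn's lemma gives a maximal admissible pair $(V,\psi)$. By Lemma \ref{chevalley}, $V$ is a valuation ring of $C$. If $v\in V$ and $\psi(v)\neq0$, then $\psi$ extends to the central localisation $RV[v^{-1}]$, so $v^{-1}\in V$ by maximality. Hence $\varphi=\psi|_V$ is a place.

If $\sum r_i\otimes v_i\in x_P\cap R_V$, then $\sum r_iv_i=0$ in $D$. Applying $\psi$ gives $\sum r_i\otimes\varphi(v_i)\in y$. This proves the first assertion of Theorem \ref{valuation}.

\subsection{Discreteness}

We follow the length computation in the usual proof of the Krull--Akizuki theorem, with reduced rank in place of length. For reduced rank at a minimal prime, and its use in factorisation questions, compare \cite[Section 4]{BBNS}. We need Jategaonkar's principal ideal theorem \cite[Theorem 4.1.11]{MR}: in a noetherian ring, a prime minimal over a normal element has height at most one.

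\begin{proposition}\label{discrete}
Suppose that $\height Q=1$, and let $z$ be a nonzero element of the maximal ideal $\mf m$ of $V$. There is a bound on the integers $n$ for which $z$ is a product of $n$ elements of $\mf m$.
\end{proposition}
\begin{proof}
The subring $S=R[z]$ of $D$ is prime and noetherian. Put $\mf Q=S\cap\ker\psi$. Since $S=R+zS$ and $\psi(z)=0$, we have $\mf Q=Q+zS$ and $S/\mf Q\cong R/Q$.

Let $\mf P$ be a prime of $S$ with $zS\subseteq\mf P\subseteq\mf Q$. Then $\mf P\cap R$ is a prime of $R$ contained in $Q$. It is nonzero, since $zS\cap R\neq0$. So it equals $Q$, and $\mf P=\mf Q$. By the principal ideal theorem, $\height\mf Q=1$.

Let $\mathcal T$ be the class of finitely generated right $S$-modules with nonzero annihilator. It is closed under submodules, quotients and extensions. Each $M\in\mathcal T$ has a finite filtration whose factors $M^{(j)}$ are killed by a nonzero semiprime ideal $N\subseteq\mf Q$. Put
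\[
\ell(M)=\sum_j\operatorname{length}\big(M^{(j)}\otimes_S\Frac(S/\mf Q)\big),
\]
the lengths being taken over $\Frac(S/\mf Q)$. As $\mf Q$ is minimal over $N$, the ring $\Frac(S/\mf Q)$ is a direct factor of $\Frac(S/N)$, and so is flat as a left $S/N$-module. Thus refining the filtration does not change the sum. Any two choices of $N$ can be replaced by their intersection. By the Schreier refinement theorem, $\ell$ is therefore well defined, and it is additive on short exact sequences in $\mathcal T$. Also $\ell(S/\mf Q)\geq1$.

Suppose that $z=w_1\cdots w_n$ with $w_i\in\mf m$. Put $z_0=1$, $z_i=w_1\cdots w_i$ and $M=\sum_{i=0}^nz_iS\subseteq RV$. Each $z_i$ is central in $D$, so it multiplies a nonzero ideal of $S$ into $S$. Hence $M/S\in\mathcal T$. We compute $\ell(M/zS)$ in two ways:
\[
\ell(M/S)+\ell(S/zS)=\ell(M/zM)+\ell(zM/zS).
\]
Since $zM/zS\cong M/S$, we obtain $\ell(M/zM)=\ell(S/zS)$.

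Now put $M_i=M\cap z_iRV$, so that $M=M_0\supseteq M_1\supseteq\dots\supseteq M_n\supseteq zM$. For $i<n$, the rule $z_ia\mapsto\psi(a)$, with $a\in RV$, defines an $S$-linear map $M_i\to\Lambda$. It kills $M_{i+1}$, and its image contains $\psi(S)\cong S/\mf Q$. Thus $\ell(M_i/M_{i+1})\geq1$, and
\[
n\leq\ell(M/zM)=\ell(S/zS).
\]
The right side depends only on $z$.
\end{proof}

Proposition \ref{discrete} shows that $V$ has the ascending chain condition on principal ideals. Finitely generated ideals of a valuation ring are principal, so $V$ is a principal ideal domain. This completes the proof of Theorem \ref{valuation}.

\section{Primer on $G$-stratification}\label{sec:strata}

From now on, $G$ acts rationally on $R$. A \emph{$G$-prime} is a $G$-invariant prime ideal. By Lemma \ref{closed}, $\Spec R$ is partitioned into the \emph{strata}
\[
\Spec_JR=\{P\in\Spec R\mid(P:G)=J\},
\]
indexed by the $G$-primes $J$. Call $J$ \emph{$G$-rational} if $\C(J)^G$ is algebraic over $\K$. For $P\in\Spec_JR$, the field $\C(J)^G$ embeds in $\C(P)$ by \cite[Lemma 10(a)]{L08}. Hence $J$ is $G$-rational if its stratum contains a rational prime.

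We use the following theorem of Lorenz \cite[Theorem 1]{L08}, which extends work of Moeglin and Rentschler and of Vonessen. It needs no noetherian hypothesis, and so it applies to $R_F$.

\begin{theorem}\label{lorenz}
Let $F$ be an algebraically closed extension of $\K$.
\begin{enumerate}[(i)]
\item If $I$ is a $G(F)$-invariant prime of $R_F$, and the fixed field of $G(F)$ in the extended centroid of $R_F/I$ is $F$, then $I=(x:G(F))$ for some $F$-point $x$.
\item Two $F$-points $x,x'$ with $(x:G(F))=(x':G(F))$ lie in the same $G(F)$-orbit.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{orbit}
Let $F$ be algebraically closed, and let $\Kb$ be the algebraic closure of $\K$ in $F$. Let $x$ be an $F$-point whose support lies in the stratum of a $G$-rational $G$-prime $J$. Then $x=gm_F$ for some $\Kb$-point $m$ and some $g\in G(F)$.
\end{proposition}
\begin{proof}
Put $D=\Frac R/J$, $C=\C(J)$ and $k=C^G$. The prime $I=(x:G)$ of $R_F$ meets $R$ in $J$. By Lemma \ref{fibre}, it corresponds to a prime $\mf p$ of $C\otimes F$, which is invariant under the action of $G$ on the first factor. Since $k$ is algebraic over $\K$, the prime $\mf p\cap(k\otimes F)$ is the kernel of the map $k\otimes F\to F$ given by some embedding $k\to\Kb$. We use this embedding to form $C\otimes_kF$, which is a quotient of $C\otimes F$.

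The image of $\mf p$ in $C\otimes_kF$ is zero. Otherwise, fix a $k$-basis of $F$, and choose a nonzero element $a$ of the image with as few nonzero coordinates in $C$ as possible. We may assume that one coordinate is $1$. Minimality gives $ga=a$ for all $g\in G$. So $a\in1\otimes F$ is a unit, which is impossible.

It follows that $I=\ker(R_F\to D\otimes_kF)=(I_0)_F$, where $I_0=\ker(R_{\Kb}\to D\otimes_k\Kb)$. The ring $C\otimes_k\Kb$ is a domain algebraic over $C$, hence a field. By Lemma \ref{fibre}, $I_0$ is prime and this field is the extended centroid of $R_{\Kb}/I_0$. Its $G$-invariants are $k\otimes_k\Kb=\Kb$. By Lemma \ref{closed}(ii) and Theorem \ref{lorenz}(i), there is a $\Kb$-point $m$ with $(m:G)=I_0$. Then $(m_F:G)=I=(x:G)$, and Theorem \ref{lorenz}(ii) applies.
\end{proof}

Let $F$ and $F'$ be fields containing $\Kb$. We call $g'\in G(F')$ a \emph{specialisation} of $g\in G(F)$ if every element of $\Kb[G]$ which vanishes at $g$ also vanishes at $g'$. Lemma \ref{closed}(i), applied to $m$, gives the following.

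\begin{lemma}\label{specialise}
Let $m$ be a $\Kb$-point, let $g\in G(F)$, and let $P$ be the support of $gm_F$. Given $r\in R\setminus P$, there is $f\in\Kb[G]$ with $f(g)\neq0$ and the following property. For every specialisation $g'\in G(F')$ of $g$ with $f(g')\neq0$, the support of $g'm_{F'}$ contains $P$ and does not contain $r$.
\end{lemma}

\begin{corollary}\label{dense}
Let $P\in\Spec_JR$, with $J$ $G$-rational. Then $\ratdeg P\leq\dim G$, and $P$ is an intersection of rational primes.
\end{corollary}
\begin{proof}
Let $F$ be an algebraic closure of $\C(P)$, and write $(x_P)_F=gm_F$. The coordinates of $g$ generate a field $F_0$ over $\Kb$ of transcendence degree at most $\dim G$, and $gm_{F_0}$ has support $P$. So \eqref{support} gives the first claim.

Given $r\notin P$, choose $f$ as in Lemma \ref{specialise}. By Hilbert's Nullstellensatz, $g$ has a specialisation $g'\in G(\Kb)$ with $f(g')\neq0$. The support of $g'm$ contains $P$ but not $r$, and it is rational by \eqref{support}.
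\end{proof}

The last result of this section is implicit in Lorenz's description of the strata over an algebraically closed field \cite[Theorem 9]{L09}. We use the same device, the generic element of $G$.

\begin{proposition}\label{monotone}
Let $P\subsetneq Q$ lie in the same stratum $\Spec_JR$, with $\ratdeg P$ finite. Then $\ratdeg Q<\ratdeg P$.
\end{proposition}
\begin{proof}
Let $E=\Frac\K[G]$, and let $\eta\in G(E)$ be the inclusion of $\K[G]$ in $E$. The ring $\C(P)\otimes E$ is a domain. By Lemma \ref{fibre}, $P_E$ is prime, and the extended centroid of $R_E/P_E$ has transcendence degree $\ratdeg P$ over $E$. The same is then true of $\eta^{-1}P_E$.

An element $r\in R$ satisfies $\eta r\in P_E$ if and only if $gr\in P$ for all $g\in G$. Thus $\eta^{-1}P_E\cap R=J$. All of this applies equally to $Q$. Hence $\eta^{-1}P_E\subsetneq\eta^{-1}Q_E$ correspond to primes $\mf p\subsetneq\mf q$ of $\C(J)\otimes E$, whose residue fields have transcendence degrees $\ratdeg P$ and $\ratdeg Q$ over $E$. Factoring a commutative domain of finite transcendence degree by a nonzero prime lowers that degree.
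\end{proof}

\section{A lower bound for heights}\label{sec:ineq}

In this section, we assume that $G=(\K^\times)^n$ or that $\K$ is perfect. The idea of studying valuations through formal curves in $G$ comes from the commutative theory of Luna and Vust \cite{LV}.

\begin{proposition}\label{curve}
Let $P\in\Spec_JR$, with $J$ $G$-rational, and let $r\in R\setminus P$. Let $(V,\varphi)$ be a place from $\C(P)$ to an algebraically closed field $\Omega$, where $V$ is a discrete valuation ring. Then there is a prime $P'$ of $R$ such that
\[
P\subseteq P'\subseteq\Lim_\varphi x_P,\qquad r\notin P',\qquad\ratdeg P'\leq\trdeg\Omega+1 .
\]
\end{proposition}
\begin{proof}
\emph{Case 1: $\K$ is perfect.} The completion of $V$ has a coefficient field containing $\K$, by \cite[Theorem 28.3]{Mat}. So we may regard $V$ as a $\K$-subalgebra of $\Omega[[t]]$, with $\varphi$ given by evaluation at $t=0$. Apply Proposition \ref{orbit} over an algebraic closure of $\Omega((t))$. We obtain a finite extension $F$ of $\Omega((t))$, a $\Kb$-point $m$ and an element $g\in G(F)$ such that $(x_P)_F=gm_F$.

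The field $F$ is complete and discretely valued, with residue field $\Omega$. Hence $F=\Omega((s))$, and evaluation at $s=0$ is a place extending $\varphi$. We denote it by $\varphi$ again. Choose $f$ as in Lemma \ref{specialise}. Let $Y$ be the affine $\Kb$-variety defined by the elements of $\Kb[G]$ which vanish at $g$, and let $F'$ be the algebraic closure of $\Omega(s)$ in $F$.

We use Greenberg's approximation theorem \cite{Gr} (see also \cite[Theorem 1.10]{Ar}): every solution in $\Omega[[s]]$ of a polynomial system over $\Omega[s]$ is an $s$-adic limit of solutions algebraic over $\Omega(s)$. After multiplying the coordinates by a power of $s$, it shows that $g$ is an $s$-adic limit of points of $Y(F')$.

The elements $h\in G(\Omega[[s]])$ with $\varphi(h)=1$ form an $s$-adic neighbourhood of $1$ in $G(F)$. So we can choose a specialisation $g'\in Y(F')$ of $g$ such that $f(g')\neq0$ and $h=g'g^{-1}$ lies in this neighbourhood. By Lemma \ref{limits},
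\[
\Lim_\varphi(g'm_F)=\Lim_\varphi(hgm_F)=\Lim_\varphi(gm_F)=\Lim_\varphi x_P .
\]
Let $P'$ be the support of $g'm_{F'}$. Since $\trdeg F'=\trdeg\Omega+1$, the required properties follow from Lemma \ref{specialise}, Lemma \ref{limits}(i) and \eqref{support}.

\medskip
\emph{Case 2: $G=(\K^\times)^n$.} Let $F$ be an algebraic closure of $\C(P)$, and extend $(V,\varphi)$ to a place $(O,\varphi)$ from $F$ to $\Omega$. Then $\Kb\subseteq O$, and we identify $\Kb$ with its image in $\Omega$. Write $(x_P)_F=gm_F$ as in Proposition \ref{orbit}, and choose $f$ as in Lemma \ref{specialise}.

The value group of $O$ is $\mathbb Q$, so the values of the coordinates of $g$ lie in a cyclic subgroup. We can therefore write
\[
g=us^a,\qquad u=(u_1,\dots,u_n)\in G(O),\qquad s^a=(s^{a_1},\dots,s^{a_n}),
\]
where $a\in\Z^n$ and $s$ is a nonzero element of the maximal ideal of $O$.

Let $X$ be an indeterminate, and let $m_0\subseteq R_\Omega$ be the limit of $X^am_{\Kb(X)}$ under evaluation at $X=0$. Since $s$ is transcendental over $\Kb$ and $\varphi(s)=0$, the restriction of $\varphi$ to $\Kb(s)$ is evaluation at $s=0$. Lemma \ref{limits} thus gives
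\begin{equation}\label{toruslimit}
\Lim_\varphi x_P=\Lim_\varphi(us^am_F)=\varphi(u)m_0 .
\end{equation}

Put $B=\Kb[u_1^{\pm1},\dots,u_n^{\pm1},s]\subseteq O$. For large $N$, the element $b=s^Nf(g)$ is a nonzero element of $sB$. The ring $B\otimes_{\Kb}\Omega$ is an affine domain over $\Omega$, and $\varphi$ defines a closed point of its spectrum, at which $b$ vanishes. Choose an irreducible curve through this point on which $b$ does not vanish identically. Let $F'$ be its function field. Normalising the curve, we obtain a place $(O',\varphi')$ from $F'$ to $\Omega$ and a $\Kb$-algebra map $\theta\colon B\to O'$, with $\varphi'\theta=\varphi|_B$ and $\theta(b)\neq0$.

In particular $\theta(s)\neq0$, so $\theta$ extends to a map $B[s^{-1}]\to F'$. Hence $g'=\theta(u)\theta(s)^a$ is a specialisation of $g$ with $f(g')\neq0$. Since $\varphi'(\theta(s))=0$, the argument for \eqref{toruslimit} also gives
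\[
\Lim_{\varphi'}(g'm_{F'})=\varphi'(\theta(u))m_0=\varphi(u)m_0=\Lim_\varphi x_P .
\]
As $\trdeg F'=\trdeg\Omega+1$, the support $P'$ of $g'm_{F'}$ has the required properties, just as in Case 1.
\end{proof}

\begin{theorem}\label{inequality}
Suppose that every $G$-prime of $R$ is $G$-rational. Then for all primes $P\subseteq Q$,
\[
\ratdeg P\leq\ratdeg Q+\height Q/P .
\]
\end{theorem}
\begin{proof}
We may assume that $\height Q/P$ is finite. By considering a chain of greatest length from $P$ to $Q$, we reduce to the case $\height Q/P=1$.

Take $\Omega$, $y$ and $(V,\varphi)$ as in Theorem \ref{valuation}, so that $\trdeg\Omega=\ratdeg Q$. If $V$ is a field, then $\C(P)$ embeds in $\Omega$ and we are done. Otherwise $V$ is a discrete valuation ring. Choose $r\in Q\setminus P$, and let $P'$ be given by Proposition \ref{curve}. Then $P\subseteq P'\subseteq y\cap R=Q$, and $P'\neq Q$ because $r\notin P'$. Hence $P'=P$, and $\ratdeg P\leq\ratdeg Q+1$.
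\end{proof}

\section{The strong Dixmier--Moeglin equivalence}\label{sec:main}

We can now prove the Main Theorem, in a slightly more precise form.

\begin{theorem}\label{main}
Let a connected linear algebraic group $G$ act rationally on a noetherian $\K$-algebra $R$, with finitely many $G$-primes. Assume that $G=(\K^\times)^n$ or that $\K$ is perfect. The following are equivalent:
\begin{enumerate}[(i)]
\item the implications \eqref{easy} hold for all primes of $R$;
\item $R$ satisfies the Dixmier--Moeglin equivalence;
\item $R$ satisfies the strong Dixmier--Moeglin equivalence.
\end{enumerate}
They hold if $R$ satisfies the Nullstellensatz. When they hold, for every prime $P$ and every $M\supseteq P$ which is maximal in the stratum of $P$, we have
\[
\locdeg P=\primdeg P=\ratdeg P=\height M/P\leq\dim G .
\]
\end{theorem}
\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i). The Nullstellensatz also implies (i). So assume (i).

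For a $G$-prime $J$, let $J^+$ be the intersection of the $G$-primes which properly contain $J$, with $J^+=R$ if there are none. The intersection is finite, so
\begin{equation}\label{open}
\Spec_JR=\{Q\in\Spec R\mid Q\supseteq J,\ Q\not\supseteq J^+\}.
\end{equation}
As $R$ is noetherian, every element of $\Spec_JR$ lies in a maximal element $M$. Each prime properly containing $M$ contains $J^+$. So $M$ is locally closed, and hence primitive and rational by (i). In particular, every $G$-prime is $G$-rational, and Theorem \ref{inequality} applies.

Let $P\in\Spec_JR$ and put $d=\ratdeg P$. By Corollary \ref{dense}, $d\leq\dim G$. If $Q\in\Spec_JR$ contains $P$, then every prime between $P$ and $Q$ lies in $\Spec_JR$. Proposition \ref{monotone} and Theorem \ref{inequality} therefore give
\begin{equation}\label{inside}
\height Q/P=d-\ratdeg Q\qquad(P\subseteq Q\in\Spec_JR).
\end{equation}
For primes in arbitrary strata, Theorem \ref{inequality} gives
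\begin{equation}\label{outside}
\height Q/P\geq d\qquad(P\subseteq Q,\ Q\text{ rational}).
\end{equation}

Let $M\supseteq P$ be maximal in $\Spec_JR$. Then $M$ is primitive, and $\height M/P=d$ by \eqref{inside}. All primitive ideals are rational, so \eqref{outside} shows that $\primdeg P=d$.

By \eqref{open} and \eqref{inside}, every prime $Q\supseteq P$ with $\height Q/P>d$ contains $J^+$. Since $J^+\not\subseteq P$, we get $\locdeg P\leq d$. On the other hand, Corollary \ref{dense} and \eqref{outside} show that $P$ is an intersection of primes $Q$ with $\height Q/P\geq d$. Thus $\locdeg P\geq d$.
\end{proof}

\begin{remark}
Under the conditions of Theorem \ref{main}, the greatest length $\kdim\Spec_JR$ of a chain in $\Spec_JR$ is $\ratdeg J$. For $G$-primes $J\subseteq J'$, Theorem \ref{inequality} therefore reads
\[
\kdim\Spec_JR\leq\kdim\Spec_{J'}R+\height J'/J .
\]
Since $\height J+\height J'/J\leq\height J'$, the inequality \eqref{strata} always holds.
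\end{remark}

\begin{remark}
Over a perfect field, connectedness can be dropped. Suppose that $G$ has identity component $G^\circ$ and that there are only finitely many ideals of the form $(P:G)$. Each $(P:G)$ is the intersection of the finitely many translates of $(P:G^\circ)$, and these translates are its minimal primes. So there are finitely many $G^\circ$-primes, and Theorem \ref{main} applies to $G^\circ$.
\end{remark}

\section{CGL extensions, quantum groups and quantum Grassmannians}\label{sec:quantum}

For the algebras below, the hypotheses of Theorem \ref{main} are already in the literature. The first item includes the quantum Schubert cells. It also includes their multiparameter versions, and it places no condition on the subgroup of $\K^\times$ generated by the commutation scalars.

\begin{theorem}
The following algebras satisfy the strong Dixmier--Moeglin equivalence:
\begin{enumerate}[(i)]
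\item every CGL extension over $\K$, in the sense of \cite[Definition 3.1]{LLR06};
\item the quantum Grassmannians $\mathcal O_q(G_{m,n}(\K))$, for $q\in\K^\times$ not a root of unity;
\item the quantised coordinate rings $\mathcal O_q(\mathsf G)$ of simply connected semisimple groups, for $\K$ algebraically closed of characteristic zero and $q\in\K^\times$ not a root of unity;
\item every affine noetherian complex algebra on which a connected linear algebraic group acts rationally with finitely many invariant primes.
\end{enumerate}
\end{theorem}
\begin{proof}
In each case we check that the algebra is noetherian, satisfies the Nullstellensatz, and has finitely many invariant primes.

(i) A CGL extension is noetherian. It has finitely many primes invariant under its torus \cite[Theorem II.5.12]{BG}, and it satisfies the Nullstellensatz \cite[Theorem II.7.17]{BG}.

(ii) The algebra is noetherian \cite{KLR} and has finitely many primes invariant under $(\K^\times)^n$ \cite[Section 4]{LLR08}. It is $\mathbb N$-graded with finite-dimensional components, and every noetherian algebra with such a grading satisfies the Nullstellensatz \cite[Theorem 0.4]{ASZ}.

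(iii) The algebra is noetherian and satisfies the Nullstellensatz \cite[Theorem I.8.18 and Corollary II.7.20]{BG}. By the work of Joseph and of Hodges, Levasseur and Toro, its primes invariant under the maximal torus are indexed by pairs of Weyl group elements; see \cite[Section 2]{Yak}.

(iv) Affine noetherian algebras over an uncountable field satisfy the Nullstellensatz \cite[II.7.16]{BG}.
\end{proof}

\section{The hypotheses of the Main Theorem}\label{sec:examples}

The algebra $U(\mf{sl}_2(\mathbb C))$, with the trivial group, shows that finiteness of the set of $G$-primes cannot be omitted. We give three further examples, all commutative.

In each of them, every prime factor is affine over an algebraic extension of $\K$, or becomes so after inverting one element. Hence every prime is an intersection of maximal ideals with algebraic residue fields. This gives the Nullstellensatz and the ordinary Dixmier--Moeglin equivalence.

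\begin{example}[The noetherian hypothesis is needed]
Let $R$ be spanned by the Laurent monomials $X^aY^b$ with $a+b\sqrt2\geq0$, with the usual action of $(\K^\times)^2$. The nonconstant monomials span a maximal ideal $\mf m$, which is the only prime containing a monomial. So $0$ and $\mf m$ are the only invariant primes. Every nonzero element of $R$ is a monomial times an element outside $\mf m$, whence $\height\mf m=1$. Thus $\primdeg0=1$, while $\ratdeg0=2$.
\end{example}

\begin{lemma}\label{noeth}
Let $A$ be a commutative domain and let $0\neq t\in A$. Suppose that $tA$ is maximal, that $\bigcap_nt^nA=0$, and that $A[t^{-1}]$ is noetherian. Then $A$ is noetherian.
\end{lemma}
\begin{proof}
A nonzero ideal has the form $t^nI$ with $I\not\subseteq tA$. Choose $a\in I\setminus tA$. Then $t$ is invertible modulo $a$, so $A/aA$ is a quotient of $A[t^{-1}]$. Hence $I/aA$ is finitely generated, and so is $t^nI$.
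\end{proof}

It is asked in \cite[Section 2.1]{BLN} whether $\ratdeg P\leq\primdeg P$ holds in every catenary noetherian algebra of finite Gelfand--Kirillov dimension which satisfies the Nullstellensatz. A classical construction, of the kind used by Nagata \cite[Appendix]{Nag}, shows that it does not.

\begin{example}[The inequality \eqref{key} fails in general]
Choose $w\in\K[[t]]$ transcendental over $\K(t)$, and put $A=\K[t^{\pm1},w]\cap\K[[t]]$. Then $A/tA=\K$ and $A[t^{-1}]=\K[t^{\pm1},w]$, so $A$ is noetherian by Lemma \ref{noeth}. It is a domain whose Krull and Gelfand--Kirillov dimensions are both two, and in particular it is catenary. The maximal ideal $tA$ has height one. Thus $\primdeg0=1$, while $\ratdeg0=2$.
\end{example}

This algebra is not affine, and we do not know whether there is an affine noetherian counterexample.

\begin{example}[Over an imperfect field, the torus cannot be replaced by a solvable group]
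Let $\K=\mathbb F_2(u_0,u_1,\dots)$ and $\K'=\K(\sqrt{u_0},\sqrt{u_1},\dots)$, where the $u_i$ are indeterminates. In the Laurent polynomial ring $L=\K[t^{\pm1},\xi,\alpha,b_0]$, define
\[
\beta=\frac{1-\alpha\xi}{t},\qquad b_{i+1}=\frac{b_i^2-u_i\xi^2}{t},\qquad R=\K[t,\xi,\alpha,\beta,b_0,b_1,\dots].
\]
Then $R[t^{-1}]=L$. Let $G\cong\K^3\rtimes\K^\times$ be the group of automorphisms of $L$ given by
\[
t\mapsto\lambda t,\quad \xi\mapsto\lambda\xi+ct,\quad b_0\mapsto\lambda b_0+d_0t,\quad\alpha\mapsto\lambda^{-1}\alpha+et,
\]
with $\lambda\in\K^\times$ and $c,d_0,e\in\K$. It is connected and acts rationally. It preserves $R$, since
\[
\beta\mapsto\lambda^{-1}(\beta-\lambda^{-1}c\alpha-\lambda e\xi-cet),\qquad b_i\mapsto\lambda b_i+d_it,\qquad d_{i+1}=\lambda^{-1}(d_i^2-u_ic^2).
\]

Put $\tau=t/\xi$, $a_i=b_i/\xi$ and $A=\K[\tau,a_0,a_1,\dots]$. Then $\tau a_{i+1}=a_i^2-u_i$, and $R[\xi^{-1}]$ is the Laurent polynomial extension $A[\xi^{\pm1},\beta]$. Let $A_n=\K[\tau,a_0,\dots,a_n]$. We claim that $A_n/\tau A_n$ is the polynomial ring in $a_n$ over $\K(\sqrt{u_0},\dots,\sqrt{u_{n-1}})$. This is clear for $n=0$. If it holds for $n$, then $\tau,\,a_n^2-u_n$ is a regular sequence in $A_n$. So $A_{n+1}\cong A_n[X]/(\tau X-a_n^2+u_n)$, and the claim holds for $n+1$. It follows that $A/\tau A=\K'$. As $\xi$ is invertible modulo $t$, we get $R/tR=\K'[\xi^{\pm1},\beta]$.

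The group $G$ is dense in $G(\Kb)$, which acts transitively on the $\Kb$-points of the $\K$-algebra $L$, and on those of the $\K'$-algebra $R/tR$. So neither algebra has a nonzero proper invariant ideal. The only $G$-primes of $R$ are therefore $0$ and $tR$.

The invariant ideal $\bigcap_nt^nR$ contains no power of $t$, so it is zero. Since $\xi$ is invertible modulo each $t^n$, it follows that $\bigcap_n\tau^nA=0$. Also $A[\tau^{-1}]=\K[\tau^{\pm1},a_0]$, so $A$ is noetherian by Lemma \ref{noeth}. Thus $R[\xi^{-1}]$ and $R[t^{-1}]$ are noetherian. As $\alpha\xi+\beta t=1$, so is $R$.

Finally, the maximal ideal $(t,\xi-1,\beta)$ of $R$ has height at most three, by Krull's height theorem. Hence $\primdeg0\leq3$, while $\ratdeg0=4$.
\end{example}

\end{document}
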